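\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{thm}[fact]{Theorem}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[fact]{Remark}
\numberwithin{equation}{section}

\def\gs{\geqslant}
\def\ls{\leqslant}
\def\GG{{\mathcal G}}

\begin{document}

\title{A short proof of the clique density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{extremal graph theory, clique density problem, clique polynomial}
\subjclass[2020]{Primary 05C35, Secondary 05C31}

\begin{abstract}
A graph whose edge density exceeds the bound in Tur\'an's theorem has many
cliques of size~$r$. The clique density theorem, conjectured by Lov\'asz and
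Simonovits and proved by Razborov for $r=3$, by Nikiforov for $r=4$, and by
Reiher in general, determines their minimum number asymptotically.

We give a short and elementary proof of this theorem. It consists of four
polynomial identities and one induction on the number of vertex classes of the
extremal graph, and it treats all clique sizes, including triangles, at once.
\end{abstract}

\maketitle

\section{Introduction}

By Tur\'an's theorem~\cite{Turan}, an $n$-vertex graph has a clique of size $r$
as soon as its number of edges exceeds $\frac{r-2}{2(r-1)}n^2$. The clique
density problem asks how many such cliques are forced by a given larger number
of edges.

The answer is supplied by the following graphs. Take an integer $s\gs 1$ and a
real number $\alpha\in[0,\frac1s]$, and split $n$ vertices into $s$ classes of
size $\frac{1+\alpha}{s+1}n$ and one class containing the rest. Up to rounding,
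the complete multipartite graph with these classes has $f_r(s,\alpha)n^r$
cliques of size~$r$, where
\[
f_r(s,\alpha)=\frac1{(s+1)^r}\binom{s+1}{r}(1+\alpha)^{r-1}
\bigl(1-(r-1)\alpha\bigr)\,.
\]
In particular, $f_2(s,\alpha)=\frac{s}{2(s+1)}(1-\alpha^2)$, and every number in
$[0,\frac12)$ is of this form. Lov\'asz and Simonovits~\cite{LovSim} conjectured
that no graph with as many edges has fewer $r$-cliques. This is now Reiher's
clique density theorem~\cite{Reiher}.

\begin{thm}\label{thm:cdt}
Let $r\gs 3$ and $s\gs 1$ be integers and let $\alpha\gs 0$. If a graph has $n$
vertices and at least $f_2(s,\alpha)n^2$ edges, then it has at least
$f_r(s,\alpha)n^r$ cliques of size~$r$.
\end{thm}

Our purpose is to give a short proof of this result.

\begin{rem}
(1) The theorem is usually stated for $\alpha\ls\frac1s$, where the above
construction shows that it is asymptotically sharp. The proof does not need this
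restriction.

(2) The whole proof is contained in Sections~\ref{sec:prep} and~\ref{sec:cdt},
and it quotes no earlier results. The other two sections are supplements.
Section~\ref{sec:weighted} recovers the formulation for weighted graphs used
in~\cite{Reiher}, and Section~\ref{sec:larger} adapts the argument to the case
where a number of larger cliques is prescribed instead of a number of edges.
\end{rem}

Let us comment on the history of the problem and on the origin of the ideas used
below. Early lower bounds are due to Goodman~\cite{Goodman}, Moon and
Moser~\cite{MM}, and Bollob\'as~\cite{Bol}, whose piecewise linear bound is sharp
at the densities of balanced complete multipartite graphs. Fisher~\cite{Fisher}
treated the case $r=3$, $s=2$ by studying an extreme root of the clique
polynomial; see also~\cite{GS,Csik}. Razborov~\cite{Raz} settled the case $r=3$
with flag algebras. Nikiforov~\cite{Nik} reproved his result and settled $r=4$ by
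means of weighted graphs, and Reiher~\cite{Reiher} obtained the general theorem
in the same framework. Recently Ma, Wang, and Zhu~\cite{MWZ} found another proof,
which passes from $r$-cliques to $(r+1)$-cliques and takes the theorem for
triangles as its starting point. Both proofs of the general case choose an
extremal weighted counterexample by compactness, apply Lagrange multipliers, and
reach a contradiction through estimates on the piecewise defined extremal
function. The points where that function is not differentiable are handled
separately, by an inequality of Moon--Moser type.

None of these steps occurs in the present proof, which only looks at the given
graph and its induced subgraphs. It does keep two ideas from~\cite{Raz,Nik,Reiher}:
one should subtract from the number of $r$-cliques the number of edges times the
slope of the extremal curve, and one should apply the induction hypothesis to
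neighbourhoods. Induction on $s$ already appears in~\cite{Raz}. In place of the
variational argument we take the largest root of a polynomial over all induced
subgraphs and then delete vertices one at a time. For clique and independence
polynomials this device is well known, see Shearer~\cite{Shearer}, Scott and
Sokal~\cite{SS}, and Csikv\'ari~\cite{Csik}. What seems to be new is that it
applies to the polynomials of Section~\ref{sec:prep}, and that it thereby carries
the theorem from $s-1$ to~$s$.

\section{Weighted graphs}\label{sec:weighted}

A \emph{weighted graph} $\GG$ consists of vertex weights $w_1,\dots,w_m\gs 0$ with
sum $1$ and edge weights $p_{ij}=p_{ji}\in[0,1]$, where $p_{ii}=0$. Its
$r$-clique density is
\[
\GG(K_r)=\sum_{M}\ \prod_{i\in M}w_i\prod_{i,j\in M,\ i<j}p_{ij}\,,
\]
where $M$ runs over the $r$-element subsets of $\{1,\dots,m\}$. The weighted form
\cite[Theorem~5.1]{Reiher} of the clique density theorem follows from
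Theorem~\ref{thm:cdt} by a standard sampling argument.

\begin{cor}
Let $r\gs 3$, $s\gs 1$, and $\alpha\gs 0$. If $\GG(K_2)\gs f_2(s,\alpha)$, then
$\GG(K_r)\gs f_r(s,\alpha)$.
\end{cor}

\begin{proof}
Give $n$ vertices independent random labels, the label $i$ having
probability~$w_i$. Then join pairs of vertices independently, with probability
$p_{ij}$ if their labels are $i$ and~$j$. The expected number of $r$-cliques is
$r!\binom nr\GG(K_r)\ls\GG(K_r)n^r$. The number of edges has mean
$n(n-1)\GG(K_2)$ and, since disjoint pairs are independent, variance $O(n^3)$.

Fix $\beta>\alpha$. As $f_2(s,\beta)<\GG(K_2)$, Chebyshev's inequality shows that
the probability $\pi_n$ of getting at least $f_2(s,\beta)n^2$ edges tends to~$1$.
Applying Theorem~\ref{thm:cdt} on this event and taking expectations, we find
$\GG(K_r)\gs\pi_nf_r(s,\beta)$. Now let $n\to\infty$ and then $\beta\to\alpha$.
\end{proof}

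\section{Some algebraic preparations}\label{sec:prep}

Graphs are finite and simple, and their vertex sets may be empty. For a graph $H$
we write $|H|$ for the number of its vertices and $k_r(H)$ for the number of its
$r$-cliques. If $v$ is a vertex of $H$, then $H_v$ denotes the subgraph of $H$
induced by the neighbours of~$v$.

A complete multipartite graph on $n$ vertices with $s$ classes of size $x$ and
one further class has
\[
\binom srx^r+\binom s{r-1}x^{r-1}(n-sx)
=\binom s{r-1}x^{r-1}n-(r-1)\binom{s+1}rx^r
\]
cliques of size $r$. We compare an arbitrary graph with this model, regarding the
class size $x$ as a real variable. Thus for positive integers $r$ and $s$ we
define the polynomial
\[
D^s_r(H,x)=k_r(H)-\binom s{r-1}x^{r-1}|H|+(r-1)\binom{s+1}rx^r\,.
\]
Notice that $D^s_1$ vanishes identically, and that $D^s_r(H,x)=k_r(H)$ if
$r\gs s+2$.

\begin{fact}\label{fact}
Let $r,s\gs 2$ and put $\lambda_r=\binom{s-1}{r-2}$. For every graph $H$ and, in
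\eqref{eq:c}, every vertex $v$ of $H$ we have
\begin{align}
D^s_r(H,x)&=D^{s-1}_r(H,x)+\lambda_rx^{r-1}\bigl(sx-|H|\bigr)\,,\label{eq:a}\\
\tfrac{d}{dx}D^s_r(H,x)&=s\lambda_rx^{r-2}\bigl((s+1)x-|H|\bigr)\,,\label{eq:b}\\
D^s_r(H,x)-D^s_r(H-v,x)&=D^{s-1}_{r-1}(H_v,x)
   +\lambda_rx^{r-2}\bigl(|H_v|-sx\bigr)\,,\label{eq:c}
\end{align}
and
\begin{equation}\label{eq:d}
\sum_{v\in V(H)}\bigl(D^s_r(H,x)-D^s_r(H-v,x)\bigr)
=rD^s_r(H,x)-s\lambda_rx^{r-1}\bigl((s+1)x-|H|\bigr)\,.
\end{equation}
\end{fact}

\begin{proof}
We use throughout that
\[
(r-1)\binom s{r-1}=s\lambda_r
\quad\text{and}\quad
r(r-1)\binom{s+1}r=s(s+1)\lambda_r\,.
\]
Pascal's rule gives~\eqref{eq:a} and differentiation gives~\eqref{eq:b}. Since
$k_r(H)-k_r(H-v)=k_{r-1}(H_v)$, both sides of~\eqref{eq:c} are equal to
$k_{r-1}(H_v)-\binom s{r-1}x^{r-1}$. Finally, since
$\sum_vk_{r-1}(H_v)=rk_r(H)$, both sides of~\eqref{eq:d} are equal to
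$rk_r(H)-\binom s{r-1}x^{r-1}|H|$.
\end{proof}

The point of these identities is that in each of them the last term is
$\lambda_rx^{r-2}$ times an expression that does not depend on~$r$.

\section{Clique densities}\label{sec:cdt}

We shall prove Theorem~\ref{thm:cdt} in the following form.

\begin{prop}\label{prop:main}
Let $G$ be a graph, $s\gs 1$ an integer, and $a\gs 0$ a real number. If
$D^s_2(G,x)\gs 0$ for all $x\gs a$, then $D^s_r(G,a)\gs 0$ for all $r\gs 2$.
\end{prop}

The plan is to raise the class size from $a$ to a value $c$ at which the
induction hypothesis for $s-1$ applies to every induced subgraph of~$G$. If no
increase is needed, we sum over the neighbourhoods of all vertices. Otherwise some
induced subgraph $H$ meets the condition on edges with equality. A suitable
combination $\Phi$ of $D^s_r$ and $D^s_2$ is then nonnegative at $(H,c)$, and it
can only grow when we pass from $H$ to $G$ and from $c$ back to~$a$.

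\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $s$, for all $G$, $a$, and $r$ simultaneously. There is
nothing to show for $r=2$, so let $r\gs 3$. If $s=1$, then
$D^s_r(G,a)=k_r(G)\gs 0$. Suppose from now on that $s\gs 2$.

\medskip
{\it First Step: An auxiliary polynomial.}

\noindent For every graph $H$ put
\[
\Phi(H,x)=D^s_r(H,x)-\lambda_rx^{r-2}D^s_2(H,x)\,.
\]
From each identity of Fact~\ref{fact} we subtract $\lambda_rx^{r-2}$ times its
case $r=2$. As $\lambda_2=1$, the last terms cancel. Recalling $D^{s-1}_1=0$, we
obtain
\begin{align}
\Phi(H,x)&=D^{s-1}_r(H,x)-\lambda_rx^{r-2}D^{s-1}_2(H,x)\,,\label{eq:A}\\
\tfrac{d}{dx}\Phi(H,x)&=-(r-2)\lambda_rx^{r-3}D^s_2(H,x)\,,\label{eq:B}\\
\Phi(H,x)-\Phi(H-v,x)&=D^{s-1}_{r-1}(H_v,x)\,,\label{eq:C}\\
\sum_{v\in V(H)}\bigl(\Phi(H,x)-\Phi(H-v,x)\bigr)
   &=rD^s_r(H,x)-2\lambda_rx^{r-2}D^s_2(H,x)\,.\label{eq:D}
\end{align}

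\medskip
{\it Second Step: The largest root.}

\noindent For each induced subgraph $H$ of $G$, the polynomial $D^{s-1}_2(H,x)$
is quadratic with leading coefficient $\binom s2>0$. Let $c$ be the largest
element of the finite set consisting of $a$ and all real roots of these
polynomials. Then all of them are nonnegative on $[c,\infty)$, and the induction
hypothesis yields
\begin{equation}\label{eq:ind}
D^{s-1}_j(H,c)\gs 0
\quad\text{for all $j\gs 2$ and all induced subgraphs $H$ of $G$.}
\end{equation}
If $H$ is an induced subgraph of $G$, then so is $H_v$. Hence \eqref{eq:C}
and~\eqref{eq:ind} show that
\begin{equation}\label{eq:mono}
\Phi(H,c)\gs\Phi(H-v,c)
\quad\text{for all induced subgraphs $H$ of $G$ and all $v\in V(H)$.}
\end{equation}

\medskip
{\it Third Step: The two possibilities for $c$.}

\noindent If $c=a$, then \eqref{eq:D} and~\eqref{eq:mono} give
\[
rD^s_r(G,a)\gs 2\lambda_ra^{r-2}D^s_2(G,a)\gs 0\,.
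\]
If $c>a$, then $D^{s-1}_2(H,c)=0$ for some induced subgraph $H$ of $G$, and
\[
D^s_r(G,a)\gs\Phi(G,a)\gs\Phi(G,c)\gs\Phi(H,c)=D^{s-1}_r(H,c)\gs 0\,.
\]
Here the first inequality holds because $D^s_2(G,a)\gs 0$. The second follows
from~\eqref{eq:B}, since $D^s_2(G,x)\gs 0$ on $[a,c]$. For the third, delete the
vertices outside $H$ one at a time and use~\eqref{eq:mono}. The equality
is~\eqref{eq:A}, and the last inequality is~\eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cdt}]
Let $G$ be the given graph and put $a=\frac{1+\alpha}{s+1}n$. From
$\binom s{j-1}=\frac j{s+1}\binom{s+1}j$ we get, for every $j\gs 2$,
\begin{equation}\label{eq:translate}
D^s_j(G,a)=k_j(G)-\binom{s+1}ja^{j-1}\Bigl(\frac{jn}{s+1}-(j-1)a\Bigr)
=k_j(G)-f_j(s,\alpha)n^j\,.
\end{equation}
So our assumption says $D^s_2(G,a)\gs 0$. The quadratic
$D^s_2(G,x)=k_2(G)-snx+\binom{s+1}2x^2$ is increasing for $x\gs\frac n{s+1}$, and
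therefore nonnegative for all $x\gs a$. Proposition~\ref{prop:main} now gives
$D^s_r(G,a)\gs 0$, that is, $k_r(G)\gs f_r(s,\alpha)n^r$.
\end{proof}

\section{Prescribing larger cliques}\label{sec:larger}

Ma, Wang, and Zhu~\cite{MWZ} and Li, Liu, and Zhang~\cite{LLZ} showed that the
same multipartite graphs remain extremal when the number of $q$-cliques is
prescribed. The first of these proofs relies on Theorem~\ref{thm:cdt} for $r=3$,
and the second relies on it for all~$r$. We close by showing that the above
argument yields their theorem as well.

\begin{thm}\label{thm:larger}
Let $r>q\gs 2$ and $s\gs 1$ be integers and let $\alpha\gs 0$. If an $n$-vertex
graph $G$ satisfies $k_q(G)\gs f_q(s,\alpha)n^q$, then
$k_r(G)\gs f_r(s,\alpha)n^r$.
\end{thm}

This time the induction requires a slightly stronger statement.

\begin{prop}\label{prop:larger}
Let $r\gs 2$, $s\gs r-1$, and $a\gs 0$. Suppose that for each $x\gs a$ at least
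one of the numbers $D^s_r(G,x)$ and $D^s_{r+1}(G,x)$ is nonnegative. Then
\begin{equation}\label{eq:larger}
(r^2-1)D^s_{r+1}(G,a)\gs r(s-r+1)\,a\,D^s_r(G,a)\,.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $s$. For $s=r-1$, and in particular for $s=1$, the claim
reads $(r^2-1)k_{r+1}(G)\gs 0$. So let $s\gs r$, and put
\[
\kappa=\frac{\lambda_{r+1}}{\lambda_r}=\frac{s-r+1}{r-1}
\quad\text{and}\quad
\Psi(H,x)=D^s_{r+1}(H,x)-\kappa xD^s_r(H,x)\,.
\]
The last terms in Fact~\ref{fact} cancel as before, so that
\begin{align}
\Psi(H,x)&=D^{s-1}_{r+1}(H,x)-\kappa xD^{s-1}_r(H,x)\,,\label{eq:A2}\\
\tfrac d{dx}\Psi(H,x)&=-\kappa D^s_r(H,x)\,,\label{eq:B2}\\
\Psi(H,x)-\Psi(H-v,x)&=D^{s-1}_r(H_v,x)-\kappa xD^{s-1}_{r-1}(H_v,x)\,,
   \label{eq:C2}\\
\sum_{v\in V(H)}\bigl(\Psi(H,x)-\Psi(H-v,x)\bigr)
   &=(r+1)D^s_{r+1}(H,x)-r\kappa xD^s_r(H,x)\,.\label{eq:D2}
\end{align}
If $D^s_r(G,a)<0$, then $D^s_{r+1}(G,a)\gs 0$ and~\eqref{eq:larger} is clear. We
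may thus assume $D^s_r(G,a)\gs 0$, in which case $\Psi(G,a)\gs 0$ would
imply~\eqref{eq:larger}.

\smallskip
{\it First Case: $D^s_r(G,x)<0$ for some $x>a$.}

\noindent Let $z$ be the infimum of these numbers $x$. By continuity and our
hypothesis, $D^s_r(G,z)=0$ and $D^s_{r+1}(G,z)\gs 0$. As $D^s_r(G,x)\gs 0$ on
$[a,z]$, we get $\Psi(G,a)\gs\Psi(G,z)\gs 0$ from~\eqref{eq:B2}.

\smallskip
{\it Second Case: $D^s_r(G,x)\gs 0$ for all $x\gs a$.}

\noindent The polynomials $D^{s-1}_r(H,x)$, where $H$ runs over the induced
subgraphs of $G$, have leading coefficient $(r-1)\binom sr>0$. Let $c$ be the
largest among $a$ and their real roots, so that they are all nonnegative on
$[c,\infty)$. We claim that each such $H$ satisfies
\[
D^{s-1}_r(H,c)\gs\kappa cD^{s-1}_{r-1}(H,c)\,.
\]
For $r=2$ the right-hand side vanishes. For $r\gs 3$ the induction hypothesis for
the pair $(r-1,s-1)$ gives
$r(r-2)D^{s-1}_r(H,c)\gs(r-1)^2\kappa cD^{s-1}_{r-1}(H,c)$, and it remains to add
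$D^{s-1}_r(H,c)\gs 0$ and to divide by $(r-1)^2$.

By~\eqref{eq:C2} it follows that~\eqref{eq:mono} holds with $\Psi$ in place
of~$\Phi$. If $c=a$, then~\eqref{eq:D2} yields~\eqref{eq:larger}. Otherwise
$D^{s-1}_r(H,c)=0$ for some induced subgraph $H$. Now \eqref{eq:B2}, the deletion
of vertices, \eqref{eq:A2}, and the induction hypothesis for $(r,s-1)$ show in
turn that
\[
\Psi(G,a)\gs\Psi(G,c)\gs\Psi(H,c)=D^{s-1}_{r+1}(H,c)\gs 0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:larger}]
It suffices to treat $r=q+1$. We may suppose $s\gs q$, since otherwise
$f_r(s,\alpha)=0$. Put $a=\frac{1+\alpha}{s+1}n$. By \eqref{eq:translate}
and~\eqref{eq:b} we have $D^s_q(G,x)\gs D^s_q(G,a)\gs 0$ for all $x\gs a$. Hence
Proposition~\ref{prop:larger} gives $D^s_{q+1}(G,a)\gs 0$, which
by~\eqref{eq:translate} is the assertion.
\end{proof}

\end{document}
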